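\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\numberwithin{equation}{section}

\newcommand{\de}{\,\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\RL}{\mathrm L}
\newcommand{\RW}{\mathrm W}
\newcommand{\RC}{\mathrm C}
\newcommand{\CD}{\mathcal D}
\newcommand{\CH}{\mathcal H}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title[An elementary proof of the Steklov Weyl law]{An elementary proof of Weyl's law for Steklov eigenvalues of rough surfaces}
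\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karpukhin, Lagac\'e and Polterovich proved Weyl's law for the Steklov eigenvalues of surfaces with Lipschitz boundary and, more generally, of surfaces whose boundary conformal factor lies in $\RL\log\RL$. We give a short proof in the same generality. After a conformal change of metric which makes the boundary weight close to one, both sides of Weyl's law follow by counting Fourier modes. The only estimate needed for singular weights comes from Bessel's inequality, by an argument of Rumin and Frank.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Weyl's law for Steklov eigenvalues}
Let $\Omega$ be a bounded domain in a smooth complete Riemannian surface, and suppose that $\del\Omega$ is a nonempty finite union of disjoint rectifiable Jordan curves. The Steklov problem asks for the numbers $\sigma$ for which
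\begin{equation}\label{prob:steklov}
\begin{cases}
\Delta u=0&\text{in }\Omega,\\
\del_\nu u=\sigma u&\text{on }\del\Omega
\end{cases}
\end{equation}
has a nonzero solution. Write $N(\sigma)$ for the number of eigenvalues below $\sigma$, with multiplicity. Weyl's law is the statement that
\begin{equation}\label{eq:weyl}
N(\sigma)=\frac{\Per(\Omega)}{\pi}\,\sigma+o(\sigma),\qquad\sigma\to\infty.
\end{equation}
It is due to Sandgren \cite{San} for $\RC^2$ boundaries and to Agranovich \cite{Agr} for piecewise $\RC^1$ Lipschitz boundaries. The general Lipschitz case was settled by Karpukhin, Lagac\'e and Polterovich.

\begin{theorem}[\cite{KLP}]\label{thm:lip}
If $\del\Omega$ is Lipschitz, then \eqref{eq:weyl} holds.
\end{theorem}

Rozenblum \cite{Roz} later treated Lipschitz Euclidean domains of any dimension. The purpose of this paper is to give an elementary proof of Theorem \ref{thm:lip} and of the stronger result from which it is deduced in \cite{KLP}.

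\subsection{Rough boundaries and weights}
Throughout, $(M,g)$ is a smooth compact connected surface, orientable or not, with nonempty smooth boundary $\Gamma$. Length measure is denoted by $\mathrm d\ell$. A \emph{weight} is a function $0\le\beta\in\RL^1(\Gamma)$ with positive integral. It belongs to $\RL\log\RL$ if $\int_\Gamma\beta\log(2+\beta)\de\ell<\infty$. The weighted Steklov problem is
\begin{equation}\label{prob:weighted}
\begin{cases}
\Delta u=0&\text{in }M\setminus\Gamma,\\
\del_\nu u=\sigma\beta u&\text{on }\Gamma.
\end{cases}
\end{equation}

\begin{defi}\label{def:reg}
The domain $\Omega$ has \emph{boundary conformal regularity $\RL\log\RL$} if, for some $(M,g)$, there is a homeomorphism $\phi:M\to\overline\Omega$ which is a conformal diffeomorphism of the interiors and pulls the length measure of $\del\Omega$ back to $\beta\de\ell$, with $\beta\in\RL\log\RL$.
\end{defi}

This is the condition of \cite{KLP}, except that we do not ask $M$ to be a circle domain. Examples beyond the Lipschitz class include chord-arc domains and domains with inward or slow outward cusps, see \cite[Section 4]{KLP}.

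\begin{theorem}[\cite{KLP}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] For every weight $\beta\in\RL\log\RL$, problem \eqref{prob:weighted} has discrete spectrum, and its counting function satisfies
\[
\lim_{\sigma\to\infty}\frac{\pi N(\sigma)}{\sigma}=\int_\Gamma\beta\de\ell .
\]
\item[(b)] If $\Omega$ has boundary conformal regularity $\RL\log\RL$, then problem \eqref{prob:steklov} has discrete spectrum and \eqref{eq:weyl} holds.
\end{enumerate}
\end{theorem}

\subsection{Variational characterisation of the counting function}\label{sec:var}
Both problems are understood in the weak sense. Let $(X,\mathrm d\mu)$ stand for either $(\overline\Omega,\mathrm d\ell)$ or $(M,\beta\de\ell)$, and let $\CD(X)$ be the space of complex-valued functions which are continuous on $X$, smooth in the interior, and have finite energy $E(u)=\int\abs{\nabla u}^2\de A$. As in \cite{KLP}, the problem is posed in the completion $\CH$ of $\CD(X)$ for the norm given by
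\[
\norm u_\CH^2=E(u)+\int_{\del X}\abs u^2\de\mu .
\]
In Theorems \ref{thm:lip} and \ref{thm:main}(a), this is the usual Sobolev space $\RW^{1,2}$, see Remark \ref{rem:sobolev}. For $\sigma>0$ we set
\begin{equation}\label{eq:count}
N(\sigma)=\sup\Big\{\dim V:\ E(u)<\sigma\int_{\del X}\abs u^2\de\mu\ \text{ for all }u\in V\setminus\{0\}\Big\},
\end{equation}
where $V$ runs over the finite-dimensional subspaces of $\CD(X)$.

This agrees with the earlier notation. Indeed, the form $\int_{\del X}\abs u^2\de\mu$ defines an operator $0\le B\le1$ on $\CH$, and the weak eigenvalue equation reads $Bu=(1+\sigma)^{-1}u$. By the min-max principle and the density of $\CD(X)$, the number \eqref{eq:count} is the rank of the spectral projection of $B$ for the interval $((1+\sigma)^{-1},\infty)$. Hence, once \eqref{eq:count} is known to be finite for all large $\sigma$, the operator $B$ is compact, the Steklov spectrum is discrete, and \eqref{eq:count} counts the eigenvalues below $\sigma$.

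\subsection{Earlier proofs and the present approach}
The proof in \cite{KLP} has four ingredients. Isospectrality of \eqref{prob:steklov} and \eqref{prob:weighted} is obtained from composition operators and an optimal Orlicz trace theorem. Asymptotics for smooth weights are taken from pseudodifferential calculus. The approximation error is controlled by the $\RL\log\RL$ eigenvalue estimate of Solomyak \cite{Sol}, in the form given by Sukochev and Zanin \cite{SZ}. Finally, the perturbation theory of Birman and Solomyak \cite{BS} allows one to pass to the limit. Recently, Liu and Zhang \cite{LZ} found a simpler proof of the Solomyak estimate, based on ideas from \cite{HKRV}; this concerns the third ingredient. For weights in $\RL^p$, $p>1$, see also the self-contained treatment in \cite{FPS}.

We quote none of these results, and estimate \eqref{eq:count} directly. As in the Birman--Solomyak scheme, $\beta$ is approximated by a smooth function $b$. Rather than solving the problem with weight $b$, we use the familiar fact that a smooth positive weight can be absorbed into the metric. The weight that remains, $\beta/b$, is close to one in an integral sense, so that the natural test functions are the trigonometric polynomials of frequency up to about $\sigma$. The trace of a finite matrix shows that few of them have to be discarded. Bessel's inequality shows that the higher frequencies add few dimensions.

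The last step, Lemma \ref{lem:bessel}, adapts to the circle the frequency splitting of Rumin \cite{Rum}, in the way Frank \cite{Fra} used it to prove the Cwikel--Lieb--Rozenblum inequality. Related bounds for general kinetic energies appear in \cite{HHRV}. The comparison of a collar with a flat cylinder in Lemma \ref{lem:collar} is standard, see e.g.\ \cite{CEG}. Lemma \ref{lem:lip} on conformal maps is classical, and its proof is included for completeness.

\subsection*{Plan of the paper}
Section \ref{sec:reduction} reduces Theorems \ref{thm:lip} and \ref{thm:main}(b) to Theorem \ref{thm:main}(a). That statement is proved in Section \ref{sec:asymptotics}, which can be read independently. Section \ref{sec:remarks} contains two remarks.

\section{Reduction to the weighted problem}\label{sec:reduction}

\subsection{Isospectrality}
Let $\phi$ be as in Definition \ref{def:reg}. The map $u\mapsto u\circ\phi$ and its inverse preserve continuity up to the boundary, smoothness in the interior and, by conformal invariance, the energy. Thus it is a linear bijection $\CD(\overline\Omega)\to\CD(M)$, and
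\[
\int_{\del\Omega}\abs u^2\de\ell=\int_\Gamma\abs{u\circ\phi}^2\beta\de\ell,
\qquad \Per(\Omega)=\int_\Gamma\beta\de\ell .
\]
The function \eqref{eq:count} is therefore the same for the two problems, and part (b) of Theorem \ref{thm:main} follows from part (a).

\subsection{Lipschitz domains}
It remains to check that Lipschitz domains satisfy Definition \ref{def:reg}. We use two textbook theorems. By uniformisation, a smooth Riemannian surface homeomorphic to an open annulus is conformally diffeomorphic to a planar domain. By the theorems of Riemann and Carath\'eodory \cite[Theorem 2.6]{Pom}, a bounded Jordan domain in $\mathbb C$ is the image of the unit disk under a conformal map, which extends to a homeomorphism of the closures. The next proof uses Lindel\"of's device of bounding the argument of a difference quotient, cf.\ \cite[Chapter 3]{Pom}.

\begin{lemma}\label{lem:lip}
Let $\psi$ map the unit disk conformally onto a bounded Jordan domain with Lipschitz boundary. Then $\gamma(\theta)=\psi(e^{i\theta})$ is absolutely continuous, and $\gamma'\in\RL^p$ for some $p>1$.
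\end{lemma}

\begin{proof}
Locally, $\gamma$ runs monotonically along a Lipschitz graph. Near each point of the unit circle there is therefore a constant $c\in\mathbb C$ such that, for all small $\tau>0$,
\begin{equation}\label{eq:cone}
\re\big[c\,(\psi(e^{i\tau}z)-\psi(z))\big]\ge\abs{\psi(e^{i\tau}z)-\psi(z)}.
\end{equation}
This condition is convex in $c$. A partition of unity thus gives a continuous function $c=c(z)$ for which \eqref{eq:cone} holds whenever $\abs z=1$ and $0<\tau<\tau_0$. Since $\psi$ is injective, the holomorphic function
\[
F_\tau(z)=\frac{\psi(e^{i\tau}z)-\psi(z)}{\tau z}
\]
is continuous and has no zeros on the closed disk. Moreover, $\abs{F_\tau(0)}\le\abs{\psi'(0)}$. By \eqref{eq:cone}, on the circle we have $\abs c\ge1$ and
\[
\abs{\arg(z\,c(z)F_\tau(z))}\le\arccos\big(1/\max\abs c\big)<\pi/2 .
\]
As $F_\tau$ has winding number zero, so does $z\,c(z)$. The latter then has a continuous argument, which can be approximated uniformly on the circle by $\im q$, where $q$ is a polynomial in $z$. Hence there are $q$ and $\alpha<\pi/2$, independent of $\tau$, such that $G_\tau=e^qF_\tau$ satisfies $\abs{\arg G_\tau}\le\alpha$ on the circle. The same holds in the disk by Poisson's formula, because the sector is convex.

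Choose $p>1$ with $p\alpha<\pi/2$. The mean value property of $G_\tau^p$ gives
\[
\cos(p\alpha)\int_0^{2\pi}\abs{G_\tau(e^{i\theta})}^p\de\theta
\le\re\int_0^{2\pi}G_\tau(e^{i\theta})^p\de\theta
\le2\pi\abs{e^{q(0)}\psi'(0)}^p .
\]
So the difference quotients of $\gamma$ are bounded in $\RL^p$, and $\gamma\in\RW^{1,p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}, given Theorem \ref{thm:main}]
Each component of $\del\Omega$ has an annular neighbourhood $U$ which it divides into two parts, one of them $U\cap\Omega$. Map $U$ conformally into the plane. The component becomes a Lipschitz Jordan curve, and after an inversion we may assume that $U\cap\Omega$ lies inside it. Let $\psi$ be a Riemann map onto the inside of this curve. For $r$ close to $1$, its restriction to $\{r<\abs z\le1\}$ parametrises a neighbourhood of the component in $\overline\Omega$.

These charts, together with those of $\Omega$, make $\overline\Omega$ into a smooth compact surface $M$ with boundary. Patching the metrics $\abs{\mathrm dz}^2$ and the original metric by a partition of unity, we get a smooth metric on $M$ which is conformal to the original one in $\Omega$. In a boundary chart, the original length measure is $\abs{\gamma'(\theta)}\de\theta$ times a positive continuous function. By Lemma \ref{lem:lip}, the identity map $M\to\overline\Omega$ satisfies Definition \ref{def:reg} with $\beta\in\RL^p\subset\RL\log\RL$.
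\end{proof}

\section{Spectral asymptotics}\label{sec:asymptotics}

\subsection{Fourier series on the boundary}
On a component of $\Gamma$ with length $L$ and arc length parameter $s$, consider the functions $L^{-1/2}e^{2\pi ins/L}$, $n\in\mathbb Z$, with \emph{frequencies} $2\pi\abs n/L$. Extending them by zero to the other components, we obtain an orthonormal basis $(e_k)$ of $\RL^2(\Gamma)$, with frequencies $\xi_k$. We write $\abs\Gamma$ for the total length and $\norm\cdot$ for the norm of $\RL^2(\Gamma)$. Let $T_t$ be the span of the $e_k$ with $\xi_k\le t$, and $P_t$ the orthogonal projection onto it. For $f=\sum\hat f(k)e_k$, put
\begin{equation}\label{eq:Q}
Q(f)=\sum_k\xi_k\abs{\hat f(k)}^2=\int_0^\infty\norm{f-P_tf}^2\de t .
\end{equation}
Counting integers gives, uniformly in $x\in\Gamma$ and $m>0$,
\begin{equation}\label{eq:modes}
\sum_{\xi_k\le m}\abs{e_k(x)}^2=\frac m\pi+O(1),\qquad\dim T_m=\frac{m\abs\Gamma}{\pi}+O(1).
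\end{equation}
We also have, for all $m,t>0$,
\begin{equation}\label{eq:log}
\sum_{m<\xi_k\le t}\frac{\abs{e_k(x)}^2}{\xi_k}\le\log\Big(2+\frac tm\Big).
\end{equation}
Indeed, the sum is empty for $t\le m$. For $t>m$ it equals $\sum1/(\pi n)$, taken over $m<2\pi n/L\le t$, and this is at most $(1+\log(t/m))/\pi$.

The first lemma compares $Q$ with the energy.

\begin{lemma}\label{lem:collar}
For every $\eps>0$ there are a constant $C$ and a linear extension operator $f\mapsto\tilde f$ from $\bigcup_mT_m$ to $\RC^\infty(M)$ such that
\begin{align}
Q(f)&\le(1+\eps)E(u)+C\norm f^2&&\text{if }u\in\CD(M),\ f=u|_\Gamma,\label{eq:trace}\\
E(\tilde f)&\le(1+\eps)Q(f)+C\norm f^2&&\text{if }f\in\textstyle\bigcup_mT_m.\label{eq:ext}
\end{align}
\end{lemma}

\begin{proof}
In boundary normal coordinates, $g=J(s,y)^2\mathrm ds^2+\mathrm dy^2$ with $J(s,0)=1$. Choose $h>0$ so that $(1+\eps)^{-1}\le J\le1+\eps$ on the collar $\Gamma\times[0,h]$. The energy of $u$ in the collar is then within a factor $1+\eps$ of
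\[
\int_0^h\!\!\int_\Gamma\big(\abs{\del_yu}^2+\abs{\del_su}^2\big)\de s\de y=\sum_kI_{\xi_k}(u_k),
\qquad I_\xi(a):=\int_0^h\big(\abs{a'}^2+\xi^2\abs a^2\big)\de y,
\]
where $u_k(y)$ are the Fourier coefficients of $u(\cdot,y)$. For given $a(0)$, the functional $I_\xi$ is minimised by a multiple of $\cosh(\xi(h-y))$, so that
\[
I_\xi(a)\ge\xi\tanh(\xi h)\abs{a(0)}^2\ge(\xi-h^{-1})\abs{a(0)}^2 .
\]
Summing over $k$ gives \eqref{eq:trace}. Next, fix a real $\chi\in\RC^\infty([0,h])$ with $\chi(0)=1$ which vanishes near $h$. Set $\tilde f=\chi(y)\sum_k\hat f(k)e^{-\xi_ky}e_k$ in the collar and $\tilde f=0$ elsewhere. For $a=\chi e^{-\xi y}$ we have
\[
I_\xi(a)=\xi+\int_0^h(a'+\xi a)^2\de y\le\xi+\int_0^h(\chi')^2\de y,
\]
and \eqref{eq:ext} follows.
\end{proof}

The second lemma is the source of the condition $\RL\log\RL$.

\begin{lemma}\label{lem:bessel}
Let $m>0$, and let $f_1,\dots,f_n\in\ker P_m$ be orthonormal with respect to the form $Q$. Then, for every measurable $w:\Gamma\to[0,\infty)$,
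\[
m\sum_{j=1}^n\int_\Gamma w\abs{f_j}^2\de\ell\le2m\int_\Gamma w\log(2+w)\de\ell+2n .
\]
\end{lemma}

\begin{proof}
The sequences $(\xi_k^{1/2}\hat f_j(k))_k$ are orthonormal in $\ell^2$, and
\[
P_tf_j(x)=\sum_{m<\xi_k\le t}\xi_k^{1/2}\hat f_j(k)\cdot\xi_k^{-1/2}e_k(x).
\]
Bessel's inequality and \eqref{eq:log} give $\sum_j\abs{P_tf_j(x)}^2\le\log(2+t/m)$. Hence, for $0<t<mw(x)$,
\[
\sum_j\abs{f_j(x)}^2\le2\log(2+w(x))+2\sum_j\abs{f_j(x)-P_tf_j(x)}^2 .
\]
Integrate over $0<t<mw(x)$ and then over $x\in\Gamma$. By \eqref{eq:Q}, the last term contributes at most $2\sum_jQ(f_j)=2n$.
\end{proof}

\subsection{Two bounds for the counting function}
The following bounds hold for every smooth metric on $M$. They are effective when the weight is close to one.

\begin{prop}\label{prop:bounds}
Let $\beta\in\RL\log\RL$ be a weight, let $0<\eps<1/2$, and put $w=8(\beta-1)_+/\eps$. Then
\begin{align}
\liminf_{\sigma\to\infty}\frac{\pi N(\sigma)}\sigma&\ge(1-2\eps)\Big(\abs\Gamma-\frac1\eps\int_\Gamma(1-\beta)_+\de\ell\Big),\label{eq:lower}\\
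\limsup_{\sigma\to\infty}\frac{\pi N(\sigma)}\sigma&\le(1+3\eps)\Big(\abs\Gamma+\pi\int_\Gamma w\log(2+w)\de\ell\Big).\label{eq:upper}
\end{align}
\end{prop}

\begin{proof}
Let $C$ be the constant of Lemma \ref{lem:collar}, and let $\sigma>C/\eps^2$.

\emph{Lower bound.} Put $m=(1-2\eps)\sigma$. By \eqref{eq:modes}, the nonnegative form $\int_\Gamma(1-\beta)_+\abs f^2\de\ell$ on $T_m\subset\RL^2(\Gamma)$ has trace
\[
S=\frac m\pi\int_\Gamma(1-\beta)_+\de\ell+O(1).
\]
At most $S/\eps$ of its eigenvalues exceed $\eps$. On the span $W$ of the remaining eigenvectors we have $\int_\Gamma\beta\abs f^2\de\ell\ge(1-\eps)\norm f^2$, because $\beta\ge1-(1-\beta)_+$. For $f\in W\setminus\{0\}$, inequality \eqref{eq:ext} gives
\[
E(\tilde f)\le\big((1+\eps)m+C\big)\norm f^2<(1-\eps)\sigma\norm f^2\le\sigma\int_\Gamma\beta\abs f^2\de\ell .
\]
Thus $N(\sigma)\ge\dim W\ge\dim T_m-S/\eps$, and \eqref{eq:lower} follows from \eqref{eq:modes}.

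\emph{Upper bound.} Put $m=(1+3\eps)\sigma$, and let $V$ be a subspace as in \eqref{eq:count}. Restriction to $\Gamma$ is injective on $V$, since the inequality in \eqref{eq:count} is strict. Let $W$ now be the space of those restrictions which lie in $\ker P_m$, and let $n=\dim W$. Then $\dim V\le\dim T_m+n$. For $f\in W$, inequality \eqref{eq:trace} gives
\begin{align*}
Q(f)&\le(1+\eps)\sigma\int_\Gamma\beta\abs f^2\de\ell+C\norm f^2\\
&\le(1+2\eps)\sigma\norm f^2+2\sigma\int_\Gamma(\beta-1)_+\abs f^2\de\ell .
\end{align*}
Since $\norm f^2\le Q(f)/m$, the first term in the last line is at most $(1-\eps\sigma/m)Q(f)$. Moving it to the left, we obtain
\[
4Q(f)\le m\int_\Gamma w\abs f^2\de\ell,\qquad f\in W.
\]
Sum this over a $Q$-orthonormal basis of $W$ and apply Lemma \ref{lem:bessel}. The result is $4n\le2m\int_\Gamma w\log(2+w)\de\ell+2n$. As $V$ was arbitrary,
\[
N(\sigma)\le\dim T_m+m\int_\Gamma w\log(2+w)\de\ell,
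\]
and \eqref{eq:upper} follows from \eqref{eq:modes}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Section \ref{sec:reduction}, only part (a) remains. The bound \eqref{eq:upper} shows that $N(\sigma)$ is finite for large $\sigma$, so the spectrum is discrete.

Let $b$ be a smooth positive function on $\Gamma$, extended to a smooth positive function on $M$. Replacing $(g,\beta)$ by $(b^2g,\beta/b)$ changes neither the energy nor the measure $\beta\de\ell$, and so does not change $N(\sigma)$. Apply Proposition \ref{prop:bounds} to the new pair, whose length measure is $b\de\ell$. We get
\begin{align}
\liminf_{\sigma\to\infty}\frac{\pi N(\sigma)}\sigma&\ge(1-2\eps)\int_\Gamma\Big[b-\frac{(b-\beta)_+}\eps\Big]\de\ell,\label{eq:lowerb}\\
\limsup_{\sigma\to\infty}\frac{\pi N(\sigma)}\sigma&\le(1+3\eps)\int_\Gamma\Big[b+\frac{8\pi}\eps R_b\Big]\de\ell,\label{eq:upperb}
\end{align}
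where
\[
R_b=(\beta-b)_+\log\Big(2+\frac{8(\beta-b)_+}{\eps b}\Big).
\]
Choose smooth positive functions $\beta_j$ converging to $\beta$ in $\RL^1(\Gamma)$ and almost everywhere. In \eqref{eq:lowerb} take $b=\beta_j$; the integral then tends to $\int_\Gamma\beta\de\ell$. In \eqref{eq:upperb} take $b=\beta_j+\eps$. Then $R_b\to0$ almost everywhere, and $R_b\le\beta\log(2+8\beta/\eps^2)$, which is integrable. Hence $\int_\Gamma R_b\de\ell\to0$ by dominated convergence. Altogether,
\[
(1-2\eps)\int_\Gamma\beta\de\ell
\le\liminf_{\sigma\to\infty}\frac{\pi N(\sigma)}\sigma
\le\limsup_{\sigma\to\infty}\frac{\pi N(\sigma)}\sigma
\le(1+3\eps)\int_\Gamma(\beta+\eps)\de\ell .
\]
Letting $\eps\to0$ completes the proof. \qed

\section{Further remarks}\label{sec:remarks}

\begin{remark}\label{rem:sobolev}
For a weight $\beta\in\RL\log\RL$, the space $\CH$ of Section \ref{sec:var} is $\RW^{1,2}(M)$. To see this, let $u\in\CD(M)$ and $f=u|_\Gamma$. Apply Lemma \ref{lem:bessel}, with $m=n=1$ and $w=\beta$, to a multiple of $f-P_1f$, and note that $\max\abs{P_1f}\le C\norm f$. Together with \eqref{eq:trace} and the usual trace inequality, this gives
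\[
\int_\Gamma\beta\abs u^2\de\ell\le C\big(Q(f)+\norm f^2\big)\le C'\norm u_{\RW^{1,2}(M)}^2 .
\]
Conversely, let $u_M$ be the mean of $u$ over $M$. The last estimate and the Poincar\'e inequality give $\int_\Gamma\beta\abs{u-u_M}^2\de\ell\le CE(u)$. Hence $\abs{u_M}\le C\norm u_\CH$, and so $\norm u_{\RW^{1,2}(M)}\le C\norm u_\CH$. The two norms are thus equivalent on $\CD(M)$, which contains the dense subspace $\RC^\infty(M)$ of $\RW^{1,2}(M)$. For a Lipschitz domain, $\CH=\RW^{1,2}(\Omega)$ follows in the same way from the usual trace and Poincar\'e inequalities.
\end{remark}

\begin{remark}
The proofs of \eqref{eq:lower} and \eqref{eq:lowerb} use only that $\beta\in\RL^1$. The lower bound in Weyl's law therefore holds for the function \eqref{eq:count} with any weight. It is asked in \cite[Section 4]{KLP} whether Weyl's law can fail for a domain with discrete spectrum. For finite perimeter, this could happen only through an excess of eigenvalues.
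\end{remark}

\end{document}
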